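\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\al}[1]{\mathfrak{#1}}
\newcommand{\MS}{\overline{M}{}^{S}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Differentiable structures at infinity]{Lattices of higher rank preserve no differentiable structure at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The isometries of a nonpositively curved symmetric space act continuously on its Hadamard compactification. Kloeckner proved that, for a noneuclidean space of higher rank, no $C^1$ structure on this closed ball makes the action differentiable. One may hope to do better with a smaller group, with the boundary alone, or with another compactification. We show that the first two concessions do not help, even together: no lattice preserves a $C^1$ structure on the sphere at infinity. Concerning the third, we prove that every $C^1$ compactification of a space of noncompact type dominates the maximal Satake compactification, that the latter can be made a $C^\infty$ manifold with boundary, and that in higher rank no compactification is a real analytic manifold with boundary.
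\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a simply connected, nonpositively curved symmetric space. The asymptote classes of geodesic rays form a sphere $M(\infty)$, the boundary of the \emph{Hadamard compactification} $\overline M=M\cup M(\infty)$, and isometries extend to homeomorphisms of $\overline M$.

If $M$ is Euclidean or has rank one, this extended action is real analytic in suitable charts. In all other cases, Kloeckner \cite{Kl10} showed that there is no $C^1$ structure on $\overline M$ for which $\Isom(M)$, or even its identity component, acts differentiably. His proof follows representations of compact isotropy groups along a ray going to infinity. It therefore needs both a Lie group and the interior of the ball.

We show here that neither is needed: the action of a lattice on the sphere $M(\infty)$ already cannot be made differentiable. We also take up a question raised in the introduction of \cite{Kl10}, that of compactifications other than $\overline M$.

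\subsection{Invariant structures and compactifications}

The sphere $M(\infty)$ always carries its usual (cone) topology. A group of isometries \emph{preserves} a $C^1$ structure on this topological manifold if each of its elements acts as a $C^1$ diffeomorphism. The structure is not required to extend to $\overline M$, nor to be diffeomorphic to the standard one. A \emph{lattice} is a discrete subgroup of finite covolume.

In the next definition the topology at infinity is not prescribed.

\begin{definition}
Let $r\in\{1,2,\dots,\infty,\omega\}$. A \emph{$C^r$ compactification} of $M$ is a compact $C^r$ manifold with boundary $X$, without corners, together with a $C^r$ action of the identity component of $\Isom(M)$ and an equivariant $C^r$ diffeomorphism from $M$ onto the interior of $X$.
\end{definition}

An action of a Lie group is called $C^r$ when it is so jointly in both variables. One compactification \emph{dominates} another if the identity of $M$ extends to a continuous map from the first onto the second.

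\subsection{Existence and nonexistence}

\paragraph{Earlier work.}
Differentiable compactifications of rank one spaces are studied in \cite{Kl06,Kl09}, where the analytic ones are classified. In higher rank, the theorem of \cite{Kl10} is the best result we know of. For lattices, Connell, Islam, Nguyen and Spatzier \cite{CINS} construct deformations of the action on $M(\infty)$ that leave its topological conjugacy class, whereas we are concerned with that class itself. Bestvina, Church and Souto \cite{BCS}, and then Tshishiku \cite{Tsh}, obstruct Nielsen realization by comparing an action at infinity with the derivative at a fixed point. They use characteristic classes and superrigidity. Our Section \ref{sec:fixed} makes a comparison of the same kind by dynamical means.

\paragraph{Lattices.}
Our main theorem strengthens that of \cite{Kl10}.

\begin{theorem}\label{thm:lattice}
Let $M$ be a noneuclidean symmetric space of nonpositive curvature and of rank at least $2$. No lattice of $\Isom(M)$ preserves a $C^1$ structure on $M(\infty)$.
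\end{theorem}

The lattice may be uniform or not, reducible or not, and $M$ may have a Euclidean factor. One cannot replace $C^1$ by Lipschitz (Proposition \ref{prop:lip}).

\paragraph{Other compactifications.}
When $M$ is of noncompact type, let $\MS$ be its maximal Satake compactification. It is homeomorphic to a closed ball, but its natural differentiable structure has corners in higher rank \cite{BJ,KL}. It turns out to be the smallest differentiable compactification.

\begin{theorem}\label{thm:satake}
Let $M$ be a symmetric space of noncompact type.
\begin{enumerate}
\item Every $C^1$ compactification of $M$ dominates $\MS$.
\item There is a differentiable structure on $\MS$ that makes it a $C^\infty$ compactification.
\item If its rank is at least $2$, then $M$ has no $C^\omega$ compactification.
\end{enumerate}
\end{theorem}

In higher rank $\overline M$ does not dominate $\MS$, so (1) is a second generalization of Kloeckner's theorem for these spaces. Since $\MS$ dominates all Satake (or Furstenberg) compactifications, it is the only one of them that can be made differentiable.

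\paragraph{Structure of the paper.}
Section \ref{sec:chambers} sets up notation and treats Lipschitz regularity. Section \ref{sec:fixed} describes a local obstruction, whose simplest instance occurs in $\mathbb H^2\times\R$. Uniform lattices call for a global argument, given in Section \ref{sec:uniform}. Theorem \ref{thm:lattice} is deduced in Section \ref{sec:proofA}. The proof of Theorem \ref{thm:satake}, in Section \ref{sec:proofB}, uses only the notation of Section \ref{sec:chambers}.

\section{Chambers and the visual metric}\label{sec:chambers}

\subsection{Chambers}

The facts recalled here can be found in \cite{BJ,Eb96}. Write $M=M_0\times\R^l$, where $M_0$ is of noncompact type and is not a point. The identity component $G$ of $\Isom(M_0)$ is semisimple, with trivial center and no compact factor. Fix an origin $o\in M$, with stabilizer $K\subset G$, Cartan decomposition $\al g=\al k\oplus\al p$ and Cartan involution $\theta$.

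Choose a maximal abelian subspace $\al a\subset\al p$ and simple roots $\alpha_1,\dots,\alpha_k$. The root spaces are denoted by $\al g_\beta$, and the centralizer of $\al a$ in $\al k$ by $\al m$. The subgroups $A$, $N$, $N^-$ have Lie algebras $\al a$, $\bigoplus_{\beta>0}\al g_\beta$, $\bigoplus_{\beta>0}\al g_{-\beta}$, and $P=Z_K(A)AN$ is a minimal parabolic subgroup. A parabolic subgroup is \emph{standard} if it contains $P$.

The rays issued from $o$ identify $M(\infty)$ with the unit sphere of $\al p\oplus\R^l$. Extend the roots by zero on $\R^l$, and let $C$ be the open chamber made of the unit vectors of $\al a\oplus\R^l$ at which all $\alpha_i$ are positive. Each $G$-orbit in $M(\infty)$ is a $K$-orbit and meets $\overline C$ exactly once. The stabilizer $Q_\xi\subset G$ of $\xi\in\overline C$ is the standard parabolic subgroup whose Levi factor has simple roots $\{\alpha_i:\alpha_i(\xi)=0\}$. Every proper standard parabolic subgroup arises in this way, and so does $G$ if $l\geq1$.

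The point $\xi$ is \emph{singular} if $Q_\xi\neq P$. Such points exist as soon as the rank $k+l$ is at least $2$. The \emph{regular set} $G\cdot C$ is open and dense, and is equivariantly homeomorphic to $G/P\times C$.

\subsection{Lipschitz regularity}

The following observation, for which we claim no novelty, is not used later.

\begin{proposition}\label{prop:lip}
Every isometry of $M$ is bi-Lipschitz on $M(\infty)$ for the round metric of the unit sphere of $\al p\oplus\R^l$.
\end{proposition}

\begin{proof}
Translations of $\R^l$ and isometries fixing $o$ preserve the round metric, so it is enough to show that each $g\in G$ is Lipschitz. Let $\kappa\in K$ and $\eta\in C$. Use $\kappa$ to identify the tangent space of $G/P$ at $\kappa P$ with $\al g/\Lie(P)=\bigoplus_{\beta>0}\al g_{-\beta}$. At the regular point $\kappa\eta$ the round metric reads $d\eta^2+\sum_\beta\beta(\eta)^2|v_\beta|^2$, for suitable fixed norms on the $\al g_{-\beta}$.

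Write $g\kappa=\kappa'p$, with $\kappa'\in K$ and $p$ in the compact set $P\cap KgK$. Then $g$ preserves the coordinate $\eta$, and its derivative along $G/P$ is induced by $\Ad p$. This map sends $\al g_{-\beta}$ into the sum of the $\al g_{-\beta'}$ for which $\beta-\beta'$ is a possibly empty sum of positive roots. These satisfy $\beta'(\eta)\leq\beta(\eta)$. Hence the derivative of $g$ is bounded on the regular set. The complement of that set is a finite union of submanifolds of codimension at least $2$, so $g$ is Lipschitz.
\end{proof}

\section{Study of a fixed point}\label{sec:fixed}

The sphere at infinity of $\mathbb H^2\times\R$ has two poles, fixed by $\mathrm{PSL}_2(\R)$. Each parallel is an invariant copy of the projective line, so the same rich dynamics is reproduced on circles that shrink to a point. We shall see that $C^1$ diffeomorphisms cannot do this, whatever the dimension of the ambient manifold.

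\begin{definition}
Two homeomorphisms $f_1,f_2$ of a compact space $Z$ form a \emph{ping-pong pair} if there is a nonempty compact set $D\subset Z$ such that $f_1D$ and $f_2D$ are disjoint subsets of $D$.
\end{definition}

\begin{proposition}\label{prop:local}
Let $f_1,f_2$ be $C^1$ diffeomorphisms of a manifold, both fixing a point $x$. Then some neighborhood of $x$ contains no compact set $Z=f_1Z=f_2Z$ on which they form a ping-pong pair.
\end{proposition}

The proof combines the usual invariant cone argument with a count of separated points, as in the theory of geometric entropy \cite{GLW}. We also use the theorem of Berger and Wang \cite{BW}, in the following form: if all products of matrices taken from a finite set have spectral radius at most $1$, then for each $\delta>0$ the products of length $n$ have norm $O(e^{\delta n})$.

\begin{proof}
Assume that such sets $Z_j$ converge to $\{x\}$, and work in a chart in which $x=0\in\R^d$. Each $f$ in the group generated by $f_1,f_2$ satisfies
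\begin{equation}\label{eq:secant}
f(y)-f(z)=Df(0)(y-z)+o(|y-z|)
\end{equation}
as $j\to\infty$, uniformly in $y,z\in Z_j$. Let $\Sigma$ be the set of cluster values, as $j\to\infty$, of the vectors $(y-z)/|y-z|$ with $y\neq z$ in $Z_j$. By \eqref{eq:secant}, its linear span $V$ is invariant under every $Df(0)$.

We claim that $T=Df(0)$ has spectral radius at most $1$ on $V$. Split $\R^d=E\oplus E'$ according to whether the eigenvalues of $T$ have modulus $>1$ or $\leq1$. Choose norms and numbers $1<a<b$ such that $|Tv|\geq b|v|$ on $E$ and $|Tv'|\leq a|v'|$ on $E'$. Suppose that $\Sigma\not\subset E'$. Then there is $c>0$ such that, for arbitrarily large $j$, some pair $y,z\in Z_j$ satisfies
\[
y-z=v+v',\qquad v\in E,\quad v'\in E',\quad |v|>c|v'|.
\]
Fix $0<\varepsilon<(b-a)/2$. If $j$ is large, \eqref{eq:secant} shows that for every such pair the components $w,w'$ of $f(y)-f(z)$ satisfy
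\[
|w|\geq(b-\varepsilon)|v|>(a+\varepsilon)|v|\geq c|w'|.
\]
Since $Z_j$ is invariant we may iterate, and $|f^n(y)-f^n(z)|\to\infty$. This is impossible in the bounded set $Z_j$. Thus $V\subset E'$, as claimed.

Choose $\delta>0$ with $2\delta d<\log2$, and let $T_i=Df_i(0)^{-1}|_V$. By the claim and the Berger--Wang theorem,
\[
\|v\|=\sup_{n\geq0}\ \max_{i_1,\dots,i_n}e^{-\delta n}|T_{i_1}\cdots T_{i_n}v|
\]
is a norm on $V$, and $\|T_i\|\leq e^\delta$. Extend it to a norm on $\R^d$. By \eqref{eq:secant} and the definition of $\Sigma$, we can fix $j$ so large that $f_1^{-1}$ and $f_2^{-1}$ are $e^{2\delta}$-Lipschitz on $Z_j$.

Let $D\subset Z_j$ be as in the definition of a ping-pong pair. Pick $z\in D$, and let $s>0$ be the distance from $f_1D$ to $f_2D$. Consider the points $f_{i_1}\cdots f_{i_n}z$. Given two distinct words of length $n$, the inverse of their longest common prefix sends one of the two corresponding points into $f_1D$ and the other into $f_2D$. We thus have $2^n$ points of $Z_j$ at mutual distance at least $se^{-2\delta n}$. A bounded subset of $\R^d$ contains only $O(e^{2\delta dn})$ such points, which contradicts the choice of $\delta$.
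\end{proof}

\begin{corollary}\label{cor:local}
Let $\Gamma$ be a subgroup of $G$. Assume that, for some $\xi\in\overline C$, the group $\Gamma\cap Q_\xi$ contains a ping-pong pair on $Q_\xi/P$. Then there is no continuous equivariant injection of $M(\infty)$ into a manifold on which $\Gamma$ acts by $C^1$ diffeomorphisms.
\end{corollary}

\begin{proof}
Let $\eta_j\in C$ tend to $\xi$. The orbit $Q_\xi\eta_j$ is an equivariant copy of $Q_\xi/P$. It equals $(K\cap Q_\xi)\eta_j$, so all its points are as close to $\xi$ as $\eta_j$ is. The images of these orbits under an equivariant injection would contradict Proposition \ref{prop:local}.
\end{proof}

Ping-pong pairs will be obtained as follows.

\begin{lemma}\label{lem:pp}
\begin{enumerate}
\item Let $\gamma,\lambda$ be homeomorphisms of a compact metric space, $B$ an open subset and $z\in B$. Assume that $\gamma^n\to z$ locally uniformly on $B$ and that $\lambda z\in B\setminus\{z\}$. Then $\gamma^n,\lambda\gamma^n$ form a ping-pong pair for large $n$.
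\item Let $H$ be a noncompact connected linear semisimple Lie group, with minimal parabolic subgroup $P_H$. Every lattice $\Lambda$ of $H$ contains a ping-pong pair on $H/P_H$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take for $D$ a compact neighborhood of $\{z,\lambda z\}$ in $B$.

In (2) we may divide $H$ by its center and its compact factors. Then $\Lambda$ is Zariski dense by Borel's density theorem \cite{Ra}, so it contains an $\R$-regular element $\gamma$ \cite{Pr}. Such an element has an attracting fixed point $z\in H/P_H$, whose basin $B$ is an open Bruhat cell. The condition $hz\in B\setminus\{z\}$ defines a nonempty Zariski open subset of $H$. It is therefore met by some $\lambda\in\Lambda$, and (1) applies.
\end{proof}

\section{Uniform lattices}\label{sec:uniform}

In a uniform lattice, the stabilizers of points at infinity may be too small for Corollary \ref{cor:local}. We replace the fixed point by a whole singular orbit, and the derivative by the Jacobian.

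\begin{proposition}\label{prop:uniform}
If $l=0$ and $k\geq2$, no uniform lattice $\Gamma$ of $G$ preserves a $C^1$ structure on $M(\infty)$.
\end{proposition}

Assume throughout this section that such a structure exists. Let $\mu$ be the volume of a continuous Riemannian metric. It is finite and has full support. Each $\gamma\in\Gamma$ has a continuous positive Jacobian $J(\gamma,\cdot)$, and
\[
\mu(\gamma E)=\int_EJ(\gamma,\zeta)\,d\mu(\zeta),\qquad
J(\gamma\gamma',\zeta)=J(\gamma,\gamma'\zeta)J(\gamma',\zeta).
\]
Fix a singular point $\xi\in\overline C$ and put $Q=Q_\xi$. Identify $G/Q$ with the orbit $G\xi$, and let $\pi:G/P\to G/Q$ be the projection.

\begin{lemma}\label{lem:measure}
There is a probability measure $\nu$ of full support on $G/P$ such that, for every $\gamma\in\Gamma$ and every Borel set $E$,
\begin{equation}\label{eq:RN}
\nu(\gamma E)=\int_EJ(\gamma,\pi z)\,d\nu(z).
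\end{equation}
\end{lemma}

\begin{proof}
The set $O_j=G\cdot\{\eta\in C:|\eta-\xi|<1/j\}$ is open, nonempty and invariant. Let $\mu_j$ be the normalized restriction of $\mu$ to $O_j$, and $\nu_j$ its image under the equivariant map $\pr:g\eta\mapsto gP$. For every continuous function $f$ on $G/P$,
\[
\int f(\gamma^{-1}z)\,d\nu_j(z)=\int f(\pr\zeta)J(\gamma,\zeta)\,d\mu_j(\zeta).
\]
A point $\zeta=\kappa\eta\in O_j$, with $\kappa\in K$, lies within $1/j$ of $\kappa\xi=\pi(\pr\zeta)$. By uniform continuity of $J(\gamma,\cdot)$, the right-hand side is $\int f(z)J(\gamma,\pi z)\,d\nu_j(z)+o(1)$. Hence any weak limit $\nu$ of the $\nu_j$ satisfies \eqref{eq:RN}. Its support is $\Gamma$-invariant, and all orbits of a lattice in $G/P$ are dense \cite[Lemma 8.5]{Mos}.
\end{proof}

The Jacobians of $\nu$ are constant along the fibers of $\pi$, so they do not record that the fibers are contracted. The next lemma, a variant of Sullivan's shadow lemma \cite{Su}, makes this quantitative.

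Fix $a\in A$ with $\alpha_i(\log a)>0$ for all $i$. Let $\Omega$ be an open neighborhood of the base point of $G/P$, relatively compact in the cell $N^-P/P$. Put $W=\pi(\Omega)$ and $\widehat\Omega=\pi^{-1}(W)$. As $n\to+\infty$, the sets $a^n\Omega$ and $a^nW$ shrink to the base points.

\begin{lemma}\label{lem:shadow}
Uniformly in $\kappa\in K$, one has $\nu(\kappa a^n\widehat\Omega)\leq e^{o(n)}\nu(\kappa a^n\Omega)$.
\end{lemma}

\begin{proof}
Let $F\supset K$ be a compact set with $G=\Gamma F$. The set $S=\Gamma\cap FaF^{-1}$ is finite. Let $\omega_j$ be the supremum, over $s\in S$ and $c\in F$, of the oscillation of $\log J(s,\cdot)$ on $ca^jW$. By uniform continuity, $\omega_j\to0$. The function $c\mapsto\nu(c\Omega)$ is positive and lower semicontinuous, so it has a lower bound $b>0$ on $F$.

Write $\kappa a^i=\gamma_ic_i$ with $\gamma_i\in\Gamma$, $c_i\in F$ and $\gamma_0=1$. Then $s_i=\gamma_{i-1}^{-1}\gamma_i$ belongs to $S$, and $\gamma_i^{-1}\gamma_nc_n=c_ia^{n-i}$. For $y\in W$ the chain rule gives
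\[
J(\gamma_n,c_ny)=\prod_{i=1}^nJ(s_i,c_ia^{n-i}y).
\]
The oscillation of $\log J(\gamma_n,\cdot)$ on $c_nW$ is therefore at most $\omega_0+\dots+\omega_{n-1}=o(n)$. The lemma follows, since \eqref{eq:RN} yields
\[
\nu(\kappa a^n\widehat\Omega)\leq\sup_{c_nW}J(\gamma_n,\cdot),\qquad
\nu(\kappa a^n\Omega)\geq b\inf_{c_nW}J(\gamma_n,\cdot).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:uniform}]
The average of the translates of $\nu$ under $K$ is the $K$-invariant probability measure $\nu_0$ on $G/P$. Integrating Lemma \ref{lem:shadow} over $K$, we get
\begin{equation}\label{eq:compare}
\pi_*\nu_0(a^nW)\leq e^{o(n)}\nu_0(a^n\Omega).
\end{equation}
Both $\nu_0$ and $\pi_*\nu_0$ have smooth positive densities for the usual structures of $G/P$ and $G/Q$. In exponential coordinates on the open cells, $a$ acts by $\Ad a$ on $\bigoplus_{\beta>0}\al g_{-\beta}$ and on $\bigoplus_{\beta(\xi)>0}\al g_{-\beta}$ respectively. Comparing determinants, we see that $\pi_*\nu_0(a^nW)/\nu_0(a^n\Omega)$ is bounded below by a positive multiple of $e^{nh}$, where
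\[
h=\sum_{\beta>0,\ \beta(\xi)=0}\beta(\log a)\dim\al g_\beta .
\]
As $\xi$ is singular, $h>0$. This contradicts \eqref{eq:compare}.
\end{proof}

\section{Proof of Theorem \ref{thm:lattice}}\label{sec:proofA}

Let $\Gamma$ be a lattice of $\Isom(M)$. We are free to conjugate it and to pass to a subgroup of finite index, so we assume that it is torsion free and lies in the identity component. Proposition \ref{prop:uniform} settles the case where $l=0$ and $\Gamma$ is uniform. Every other lattice falls under one of the three cases below, and in each of them we check the hypothesis of Corollary \ref{cor:local}.

\paragraph{Spaces with a Euclidean factor.}
Suppose that $l\geq1$. By a theorem of Eberlein \cite{Eb83}, the translations of $\R^l$ that belong to $\Gamma$ form a lattice of $\R^l$. The image of $\Gamma$ in $\mathrm{SO}(l)$ preserves this lattice, so it is finite and we may assume that $\Gamma\subset G\times\R^l$. The projection $\Gamma'$ of $\Gamma$ to $G$ is then a lattice, because $\R^l/(\Gamma\cap\R^l)$ is compact. Translations are trivial at infinity, so $\Gamma$ acts on $M(\infty)$ through $\Gamma'$. A unit vector $\xi\in\R^l$ has $Q_\xi=G$, and Lemma \ref{lem:pp}(2) gives a ping-pong pair in $\Gamma'$.

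\paragraph{Reducible lattices.}
Suppose that $l=0$ and that $G=G_1\times G_2$ nontrivially, with $\Gamma\cap G_1$ a lattice of $G_1$. Choose $\xi$ with $Q_\xi=G_1P$. Then $Q_\xi/P=G_1/(P\cap G_1)$, and Lemma \ref{lem:pp}(2) applies to $\Gamma\cap G_1$.

\paragraph{Irreducible nonuniform lattices.}
Here $l=0$ and $k\geq2$. By Margulis' arithmeticity theorem and Godement's criterion \cite{Ma,Mor}, there is a connected semisimple $\Q$-group $\mathbf G$ with $\mathbf G(\R)^\circ=G$, such that $\Gamma$ is commensurable with $\mathbf G(\mathbb Z)$ and $\mathbf G$ has proper parabolic $\Q$-subgroups. Let $\mathbf R$ be a maximal one, and $\mathbf L$ a Levi $\Q$-subgroup of it. The $\Q$-characters of $\mathbf L$ form a group of rank one. After conjugation, $R=\mathbf R(\R)\cap G$ is standard and $L=\mathbf L(\R)\cap G$ is its standard Levi factor.

We use the theorem of Borel and Harish-Chandra \cite{BHC}: an arithmetic subgroup of a connected $\Q$-group is a lattice in the group of those real points at which all $\Q$-characters have absolute value $1$.

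If $R\neq P$, the semisimple group $H=[\mathbf L,\mathbf L](\R)^\circ$ is noncompact, $\Gamma\cap H$ is a lattice of $H$, and $R/P=H/P_H$. We take $Q_\xi=R$ and apply Lemma \ref{lem:pp}(2).

If $R=P$, then $\Gamma\cap N$ is a lattice of $N$, and $\Gamma\cap L$ is a lattice of a closed subgroup of codimension one in $L=Z_K(A)A$. That subgroup is noncompact since $k\geq2$. Thus $\Gamma$ contains an element $\gamma=ma$ with $m\in Z_K(A)$ and $a\in A\setminus\{1\}$. After replacing $\gamma$ by its inverse if necessary, some simple root $\alpha$ satisfies $\alpha(\log a)<0$.

Since $k\geq 2$, we can choose $\xi\in\overline C$ at which $\alpha$ is the only vanishing simple root. Let $z=w_\alpha P\in Q_\xi/P$, where $w_\alpha$ represents the reflection in $\alpha$. The Bruhat cell $B=Nz$ is open in $Q_\xi/P$, and $N_\alpha=\exp(\al g_\alpha\oplus\al g_{2\alpha})$ acts simply transitively on it. In this parametrization $\gamma$ acts by conjugation on $N_\alpha$, so $\gamma^n\to z$ locally uniformly on $B$. The stabilizer of $z$ in $N$ is the unipotent radical of $Q_\xi$. It is a normal subgroup with noncompact quotient, so it cannot contain the lattice $\Gamma\cap N$. Hence some $\lambda\in\Gamma\cap N$ satisfies $\lambda z\in B\setminus\{z\}$, and Lemma \ref{lem:pp}(1) applies.

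This completes the proof of Theorem \ref{thm:lattice}. \qed

\medskip
In the three cases above we have proved more: $M(\infty)$ does not embed, continuously and equivariantly, in any manifold on which $\Gamma$ acts by $C^1$ diffeomorphisms. We do not know whether this holds for irreducible uniform lattices.

\section{Proof of Theorem \ref{thm:satake}}\label{sec:proofB}

From now on $l=0$. For $p\in M$, let $\al k_p$ be the Lie algebra of its stabilizer. We use two known descriptions of $\MS$.
\begin{itemize}
\item The map $p\mapsto\al k_p$ embeds $M$ in the Grassmannian of subspaces of $\al g$ of dimension $\dim\al k$, and the closure of its image is $\MS$ (Ji and Lu \cite{JL}).
\item The space $\MS$ is an analytic manifold with corners on which $G$ acts analytically. It is covered by the translates of a chart $N^-\times[0,\infty)^k$, whose $k$ boundary hyperplanes are the traces of the closures of the $k$ orbits of codimension one (Oshima \cite{Os}; see also \cite{BJ}).
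\end{itemize}

\subsection{Domination}

The next lemma adapts a theorem of Stowe \cite{St} on stationary sets. Since we need it at a boundary point, we give the proof. It is the classical rescaling argument of Thurston and Stowe.

\begin{lemma}\label{lem:stowe}
If a $C^1$ action of a connected semisimple Lie group $L$ on a manifold with boundary fixes a boundary point, then it fixes an interior point.
\end{lemma}

\begin{proof}
Take a chart centered at the fixed point, with values in a half-space $\{\ell\geq0\}$ of a vector space $V$, and put $\rho(g)=Dg(0)$. As $L$ has no nontrivial character, the linear form $\ell$ is $\rho$-invariant. By complete reducibility $V=V^L\oplus W$, where $W$ is a sum of nontrivial irreducible representations. In particular $W\subset\ker\ell$.

Let $S$ be a compact symmetric neighborhood of $1$ in $L$. It generates $L$, so there are $g_1,\dots,g_m\in S$ and a linear map $\Pi:V^m\to W$ such that
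\[
\Pi\big((\rho(g_i)w-w)_i\big)=w\qquad\text{for all }w\in W.
\]
The $C^1$ map $\Phi(p)=\Pi((g_ip-p)_i)$ vanishes at $0$, and its derivative there is the identity on $W$. Fix $e\in V$ with $\ell(e)=1$. The implicit function theorem solves $\Phi(\varepsilon e+w)=0$ for $w\in W$, continuously in the small parameter $\varepsilon\geq0$. We obtain interior points $p_j\to0$ with $\Phi(p_j)=0$.

Suppose that no $p_j$ is fixed by $L$, and put
\[
b_j(g)=\frac{gp_j-p_j}{\max_{s\in S}|sp_j-p_j|}.
\]
This is defined on any given compact subset of $L$ once $j$ is large. Since the action is $C^1$,
\[
b_j(gh)=b_j(g)+\rho(g)b_j(h)+o(|b_j(h)|)
\]
uniformly for $g,h$ in compact sets. By induction the $b_j$ are uniformly bounded on each $S^n$, so the error term is $o(1)$. Integrate in $h$ against a compactly supported continuous function $\varphi$ of Haar integral $1$:
\[
b_j(g)=\int b_j(h)\varphi(g^{-1}h)\,dh-\rho(g)\int b_j(h)\varphi(h)\,dh+o(1).
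\]
The two integral terms are equicontinuous in $g$ on compact sets. A subsequence of $(b_j)$ thus converges locally uniformly to a continuous map $b$, and
\[
b(gh)=b(g)+\rho(g)b(h),\qquad\max_S|b|=1,\qquad\Pi\big((b(g_i))_i\big)=0.
\]
By complete reducibility again, the affine action $v\mapsto\rho(g)v+b(g)$ has a fixed point. Hence $b(g)=\rho(g)w-w$ for some $w\in W$. The third equation forces $w=0$, which contradicts the second.
\end{proof}

The deduction of (1) is in the spirit of Moore's description of amenable subgroups by means of $\MS$ \cite{Moo}.

\begin{proof}[Proof of Theorem \ref{thm:satake}(1)]
Let $X$ be a $C^1$ compactification and $x\in\partial X$. Let $\al h=\al l\ltimes\al r$ be a Levi decomposition of the Lie algebra of the stabilizer of $x$. By Lemma \ref{lem:stowe}, $\al l\subset\al k_p$ for some $p\in M$.

Let $\al e$ be the set of $Y\in\al h$ such that $\ad_{\al g}Y$ has purely imaginary spectrum. Consider a composition series of the $\al h$-module $\al g_{\mathbb C}$. On the $i$-th irreducible quotient, the radical $\al r$ acts by scalars $\chi_i$, by Lie's theorem, and the elements of $\al l$ have imaginary spectrum. Therefore $\al e=\al l\oplus\bigcap_i\ker\operatorname{Re}\chi_i$ is a linear subspace. A nonzero element of $\al p$ has a nonzero real eigenvalue, so $\al e\cap\al p=0$ and $\dim\al e\leq\dim\al k$.

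Now let $p_j\in M$ tend to $x$, and let $\al d$ be a cluster value of $(\al k_{p_j})$. By continuity of the action and of the spectrum, $\al d\subset\al e$. Comparing dimensions gives $\al d=\al e$. Thus $p\mapsto\al k_p$ has a limit at every point of $\partial X$, and extends to a continuous map $\sigma:X\to\MS$. Its image is compact and dense, so it is onto.
\end{proof}

\subsection{Removing the corners}

Let $Y$ be a compact smooth manifold with corners. Smooth functions $t_1,\dots,t_m\geq0$ on $Y$ form a \emph{defining system} if, at each point, those that vanish are the boundary coordinates of some chart. By Oshima's description and a partition of unity, $\MS$ has a defining system whose zero sets are $G$-invariant. Theorem \ref{thm:satake}(2) is therefore a special case of the following.

\begin{proposition}\label{prop:corners}
Let a Lie group act smoothly on $Y$, preserving each zero set of a defining system. Then the topological space $Y$ has a structure of smooth manifold with boundary, unchanged on the interior, for which the action is smooth.
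\end{proposition}

We flatten the action by a double exponential, then double the angles. The flattening is that of Tsuboi \cite{Tsu}, used by Parkhe \cite{Pa} to glue actions along boundaries. It is a stretch in the sense of \cite{Kl09}.

\begin{proof}
It suffices to lower $m$ by one when $m\geq2$. Rescale so that $t_i<1/e$. Put $\psi(t)=1/\log\log(1/t)$, with $\psi(0)=0$, and $u_i=\psi(t_i)$ for $i=1,2$. The inverse $\psi^{-1}(u)=\exp(-e^{1/u})$ is smooth and \emph{flat} at $0$, meaning that it vanishes there with all its derivatives. Moreover, for $c>0$,
\begin{equation}\label{eq:flat}
\psi\big(c\,\psi^{-1}(u)\big)=\frac{u}{1+u\log(1-e^{-1/u}\log c)}=u+R(u,c),
\end{equation}
where $R$ is smooth near $\{u=0\}$ and flat along it.

Cover $Y$ by charts in which each $t_i$ is either a coordinate or nowhere zero. If exactly one of $t_1,t_2$ vanishes somewhere in a chart, replace it by the corresponding $u_i$. If both do, replace the pair by $w=(u_1+\mathrm iu_2)^2$, which ranges in the closed upper half-plane. We check that $(g,y)\mapsto gy$ is smooth in the new charts near any $(g_0,y_0)$. Taking $g=1$ then shows that these charts are compatible.

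The same functions $t_i$ vanish at $y_0$ and at $g_0y_0$. For each of them $t_i(gy)=c_i(g,y)t_i(y)$, where $c_i$ is positive and smooth for the old structure.

Suppose first that at most one of $t_1,t_2$ vanishes at $y_0$. Squaring, and applying $\psi$ to a nonzero coordinate, are then local diffeomorphisms and can be ignored. Smoothness follows from \eqref{eq:flat} and the smoothness of $\psi^{-1}$.

Suppose now that both vanish. Denote the remaining coordinates by $\eta$, and mark the coordinates of $gy$ with primes. By \eqref{eq:flat} and the flatness of $\psi^{-1}$,
\[
w'=w+R_1(g,u_1,u_2,\eta),\qquad\eta'=h(g,\eta)+R_2(g,u_1,u_2,\eta),
\]
where $h,R_1,R_2$ are smooth and $R_1,R_2$ are flat along $\{u_1=u_2=0\}$. Each derivative of $\sqrt w$ is bounded by a power of $1/|w|$ near $0$. As functions of $(g,w,\eta)$, the $R_i$ and all their derivatives are thus locally $O(|w|^n)$ for every $n$. So they are smooth, and so is the action.

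The same argument shows that smooth functions on $Y$ remain smooth. Finally, $2u_1u_2$ equals $\operatorname{Im}w$ near the points where $t_1$ and $t_2$ both vanish, and is a smooth positive multiple of $u_i$ near those where only $t_i$ does. Hence $2u_1u_2,t_3,\dots,t_m$ is a defining system for the new structure, with invariant zero sets.
\end{proof}

\subsection{Analytic compactifications}

We first show that the faces of $\MS$ can be told apart by algebraic equations. For $\tau\in[0,1]^k$ and a positive root $\beta=\sum n_i\alpha_i$, put $\tau^\beta=\prod\tau_i^{n_i}$, with $0^0=1$, and
\[
\al d_\tau=\al m\oplus\bigoplus_{\beta>0}\{Y+\tau^\beta\theta Y:Y\in\al g_\beta\}.
\]
If $v\in\al a$ and $\tau_i=e^{-2\alpha_i(v)}$, then $\al d_\tau=\Ad(\exp v)\al k$. By the Cartan decomposition, $\MS$ consists of the $K$-translates of the $\al d_\tau$. The kernel of the Killing form on $\al d_\tau$ is
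\[
\al d_\tau\cap\al d_\tau^\perp=\bigoplus_{\beta>0,\ \tau^\beta=0}\al g_\beta .
\]
In particular $\al d_\tau\in M$ exactly when no $\tau_i$ vanishes.

Let $\al q_i\subset\al g_{\mathbb C}$ be the complexified Lie algebra of the standard parabolic subgroup whose Levi factor has all simple roots but $\alpha_i$. Let $\mathcal Z_i$ be the set of subspaces $\al d\subset\al g_{\mathbb C}$ of dimension $\dim\al k$ such that $\al q^\perp\subset\al d\subset\al q$ for some inner conjugate $\al q$ of $\al q_i$. These conjugates form a projective variety, so $\mathcal Z_i$ is Zariski closed. It is also $G$-invariant. We identify real subspaces with their complexifications.

\begin{lemma}\label{lem:faces}
One has $\al d_\tau\in\mathcal Z_i$ if and only if $\tau_i=0$.
\end{lemma}

\begin{proof}
If $\tau_i=0$, take $\al q=\al q_i$. Conversely, $\al q^\perp\subset\al d_\tau\subset\al q$ implies $\al q^\perp\subset\al d_\tau\cap\al d_\tau^\perp\subset\Lie(N)$, and so $\al q\supset\Lie(P)$. Conjugate parabolic subalgebras that contain a common Borel subalgebra are equal. Hence $\al q=\al q_i$ and $\al g_{\alpha_i}\subset\al q^\perp\subset\al d_\tau\cap\al d_\tau^\perp$, which means that $\tau_i=0$.
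\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:satake}(3)]
Let $X$ be a $C^\omega$ compactification, and $\sigma:X\to\MS$ the map given by (1). It sends $\partial X$ onto $\MS\setminus M$. Since $M$ has one end, $\partial X$ is connected. Let $U$ be the interior, in $\partial X$, of the set where $\sigma\in\mathcal Z_1$. By Lemma \ref{lem:faces}, $U$ contains the nonempty open subset of $\partial X$ where $\sigma\notin\mathcal Z_2\cup\dots\cup\mathcal Z_k$.

We claim that $U$ is closed. Take an analytic chart $(y,t)\in B\times[0,\varepsilon)$ around a point of $\overline U$, where $B$ is a ball. Let $d=\dim M$. View the elements of $\al g$ as vector fields in this chart, and define an analytic map $\omega$ with values in $\Lambda^d\al g^*$ by
\[
\omega(y,t)(Y_1,\dots,Y_d)=\det\big(Y_1(y,t),\dots,Y_d(y,t)\big).
\]
For $t>0$ this form is nonzero and decomposable, with kernel $\sigma(y,t)$. In other words, it gives the Pl\"ucker coordinates of $\sigma(y,t)$. Write $\omega=t^n\omega_1$, where $\omega_1$ is analytic and $\omega_1(\cdot,0)\not\equiv0$. By continuity, $\omega_1(y,0)$ gives the Pl\"ucker coordinates of $\sigma(y,0)$ on the dense open subset of $B$ where it is nonzero.

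Let $f$ be a homogeneous polynomial vanishing on $\mathcal Z_1$. The analytic function $f(\omega_1(\cdot,0))$ vanishes on a nonempty open subset of $B$, because $B$ meets $U$. It therefore vanishes on all of $B$. Thus $\sigma(y,0)\in\mathcal Z_1$ for a dense set of $y\in B$, and by continuity for all of them. The claim follows.

By connectedness, $\MS\setminus M\subset\mathcal Z_1$. When $k\geq2$, this contradicts Lemma \ref{lem:faces} for $\tau=(1,0,\dots,0)$.
\end{proof}

We end by noting that Proposition \ref{prop:corners} also applies to the product of the maximal Satake compactification of $M_0$ with the closed hemisphere that compactifies $\R^l$. Every nonpositively curved symmetric space therefore has a $C^\infty$ compactification, although outside the Euclidean and rank one cases it is never the Hadamard one.

\end{document}
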